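# Separation and equidistribution of the cold planar Coulomb gas by the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ameur and Romero proved that the planar Coulomb gas at inverse temperature $\beta\ge c\log n$ is almost surely separated and equidistributed at the microscopic scale, up to the boundary of the droplet. We give a short proof that uses only the maximum principle, Harnack's inequality and Gauss's law. The main observation is deterministic: if no single particle can lower the energy much by moving, then the smoothed electric field is bounded in the whole plane. The proof needs weaker hypotheses than the earlier ones, and it bounds the discrepancy by the perimeter with no logarithmic loss.

## 1. Introduction

### Setting

We follow the conventions of [AR]. Thus $dA=dx\,dy/\pi$ and $\Delta=\partial\bar\partial$, and the open disc $D(p,r)$ has $A$-measure $r^2$. The potential of a compactly supported measure $\tau$ is
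$$U^\tau(z)=\int\log|z-\xi|^2\,d\tau(\xi),\qquad\text{so that}\qquad \Delta U^\tau\,dA=d\tau .$$

Let $Q:\mathbb C\to\mathbb R\cup\{+\infty\}$ be lower semicontinuous and finite on a set of positive capacity, with
$$\liminf_{z\to\infty}\frac{Q(z)}{\log|z|^2}>1. \tag{1}$$
The equilibrium measure $\sigma$ is the compactly supported probability measure minimizing $\iint\log\frac1{|z-\xi|}\,d\sigma\,d\sigma+\int Q\,d\sigma$. Its support $S$ is the *droplet*. **We assume that $Q$ is $C^2$ in a neighbourhood of $S$, and we fix $B>0$ such that $\Delta Q\le B$ near $S$.**

We use the classical description of $\sigma$ ([ST, Theorem I.1.3], [HM]). One has $d\sigma=\mathbf 1_S\,\Delta Q\,dA$, and there is a constant $\gamma$ such that
$$q:=Q-U^\sigma-\gamma\quad\text{satisfies}\quad q\ge0\ \text{ a.e. in }\mathbb C,\qquad q=0\ \text{ on }S. \tag{2}$$
(Frostman's theorem gives both relations outside a polar set. The second extends to all of $S$ by continuity.)

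The Coulomb gas is the random configuration $(\zeta_1,\dots,\zeta_n)$ whose density is proportional to $e^{-\beta H_n}$, where
$$H_n=\sum_{j\ne k}\log\frac1{|\zeta_j-\zeta_k|}+n\sum_jQ(\zeta_j).$$
We write $\#\Omega$ for the number of particles in $\Omega$. Almost sure statements refer to the product over $n$ of these laws, with $\beta=\beta_n$.

### Previous results

Let $\beta_n\ge c\log n$ with $c>0$. Ameur and Romero [AR] proved two main theorems, extending results on Fekete points from [AOC].

* **Separation** [AR, Theorem 1.1]. Almost surely, $\liminf_n\sqrt n\min_{j\neq k}|\zeta_j-\zeta_k|\ge m_Qe^{-3/(2c)}$ with $m_Q>0$. They assume that $\Delta Q>0$ near $\partial S$, that $\partial S$ consists of finitely many disjoint $C^1$ Jordan curves, and that $S$ is the whole coincidence set of the obstacle problem.
* **Equidistribution** [AR, Theorem 1.2 and Proposition 1.3]. Assume also that $Q$ is real-analytic and strictly subharmonic near $S$, and that $S$ is connected. Then the Beurling–Landau density is almost surely $\Delta Q$ in the bulk, $\frac12\Delta Q$ at the boundary, and $0$ outside. The discrepancy in discs of radius $L/\sqrt n$ is $O(L^{5/3})$ in the bulk and $O(L^{5/3}\log L)$ at the boundary.

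The best boundary estimate I know is due to Marceca and Romero [MR]. Under essentially the same hypotheses they obtain $O(L\sqrt{\log L}\,\log\log L)$ everywhere, and $O(L)$ at distance $\gtrsim n^{-1/2}\log n$ inside the droplet. Both papers use Landau's method. Their proofs combine a localization theorem [A2], sampling and interpolation inequalities, spectral estimates for Toeplitz operators, and boundary universality for the $\beta=1$ kernel, due to Hedenmalm and Wennman (see [HW]).

A different approach, based on screening and a bootstrap on scales, gives $O(L)$ for squares well inside the droplet. See Rota Nodari and Serfaty [RS] for minimizers, and Armstrong and Serfaty [AS] for positive temperature. Thoma [T1, T2] obtained separation, overcrowding and confinement estimates by isotropic averaging.

### Results

Let $N_r(E)$ be the least number of closed discs of radius $r$ needed to cover $E$. Throughout, $C$ denotes absolute constants.

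**Theorem 1.** *There is a constant $C_Q$, depending only on $Q$ and $B$, with the following property. Let $n\ge C_Q$, $\beta n\ge C_Q$ and $K\ge1$, and put $r=(Bn)^{-1/2}$. With probability at least $1-C_Q\,n^2e^{-\beta(K-1)}$,*
$$|\zeta_j-\zeta_k|\ge e^{-(K+1)/2}\,r\qquad\text{for all }j\ne k,$$
*and*
$$|\#\Omega-n\sigma(\Omega)|\le CK\,N_r(\partial\Omega)\qquad\text{for all bounded Borel sets }\Omega\subset\mathbb C .$$

The theorems of [AR] follow, in a stronger form.

**Theorem 2.** *Let $\beta_n\ge c\log n$ with $c>0$. There is a constant $C_*=C_*(c,B)$ such that, almost surely, all of the following hold.*

*(i) For all large $n$,*
$$\sqrt n\,\min_{j\ne k}|\zeta_j-\zeta_k|\ge B^{-1/2}e^{-3/2}\,e^{-3/(2c)} .$$

*(ii) For all large $n$, simultaneously for all $p\in\mathbb C$ and $L\ge1$,*
$$\big|\#D(p,L/\sqrt n)-n\sigma\big(D(p,L/\sqrt n)\big)\big|\le C_*L .$$

*(iii) For every $L\ge1$ and every sequence $p_n\to p_*$ in one of the three regimes below,*
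$$\limsup_{n\to\infty}\big|\#D(p_n,L/\sqrt n)-\rho L^2\big|\le C_*(1+M)L .$$

* *Bulk: $\sqrt n\operatorname{dist}(p_n,\mathbb C\setminus S)\to\infty$. Here $\rho=\Delta Q(p_*)$ and $M=0$.*
* *Exterior: $\sqrt n\operatorname{dist}(p_n,S)\to\infty$. Here $\rho=0$ and $M=0$.*
* *Boundary: $M:=\limsup_n\sqrt n\operatorname{dist}(p_n,\partial S)<\infty$, and $\partial S$ is a $C^1$-smooth arc near $p_*$. Here $\rho=\frac12\Delta Q(p_*)$.*

Divide (iii) by $L^2$ and let $L\to\infty$. This shows that the Beurling–Landau density exists and equals $\rho$:
$$\lim_{L\to\infty}\limsup_{n\to\infty}\frac{\#D(p_n,L/\sqrt n)}{L^2}=\lim_{L\to\infty}\liminf_{n\to\infty}\frac{\#D(p_n,L/\sqrt n)}{L^2}=\rho .$$
The convergence in $L$ is uniform over almost all samples and over the sequences $(p_n)$, which may depend on the sample. In the boundary regime the rate depends on $M$. This dependence is implicit in [AR], as [MR, §1.1] points out, and it cannot be removed (Remark 1 below).

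### What is new

The new step is Lemma 5, a pointwise bound on the electric field, proved by adding one test charge. It replaces all the tools of Landau's method listed above. As a result, the discrepancy is $O(L)$ up to the boundary. Analyticity, strict subharmonicity, connectedness and the condition on the coincidence set are no longer needed. Smoothness of $\partial S$ is used only to identify the factor $\frac12$.

The other steps adapt known ideas, and all are proved here in full.

* Lemma 3 is a conditional form of the Lagrange polynomial argument of [A1, A2, AR].
* Lemma 4 is a version of Lieb's separation argument (see [RS], and [T1] at positive temperature).
* Smearing the charges and applying Gauss's law, as in Lemma 6, is standard in the energy approach [RS, AS].

One-particle moves are also used to bound the potential of jellium minimizers in [L, proof of Theorem 28].

## 2. Three textbook facts

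**(F1) Maximum principle.** Let $v$ be upper semicontinuous on $\mathbb C$ and subharmonic outside a nonempty compact set $E$, with $v\to-\infty$ at infinity. Then $v$ attains its maximum at a point of $E$.

**(F2) Sub-mean inequality.** Let $\kappa\ge0$, and let $\Delta v\ge-\kappa$ near $\overline{D(p,R)}$, in the sense that $v+\kappa|z-p|^2$ is subharmonic there. Then
$$v(p)\le\int v\,d\lambda+\kappa R^2$$
for every probability measure $\lambda$ on $\overline{D(p,R)}$ that is invariant under rotations about $p$.

**(F3) Harnack's inequality.** If $f\ge0$ is smooth on $\mathbb C$ and $|\Delta f|\le\Lambda$, then
$$f(z)+|\nabla f(z)|\le C\big(f(p)+\Lambda\big)\qquad\text{whenever }|z-p|\le1 .$$

To see (F3), let $P$ be the potential of $\mathbf 1_{D(p,2)}\Delta f\,dA$. Since $\log|z|$ and $1/|z|$ are locally integrable, $|P|+|\nabla P|\le C_1\Lambda$ on $D(p,2)$ with $C_1$ absolute. The function $f-P+C_1\Lambda$ is nonnegative and harmonic in that disc. Poisson's formula bounds it and its gradient on $\overline{D(p,1)}$ by a constant times its value at $p$.

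## 3. Every particle is nearly optimally placed

Let $\mu$ be a positive measure of mass $n$ with compact support and bounded density, so that $U^\mu$ is continuous. Given distinct points $z_1,\dots,z_n$, put
$$u_j(z)=\sum_{k\ne j}\log|z-z_k|^2-U^\mu(z).$$
Call the configuration **$K$-stable** for $\mu$ if
$$u_j(z)\le u_j(z_j)+K\qquad\text{for all }z\in\mathbb C\text{ and all }j. \tag{3}$$
In words: in the neutralizing background $\mu$, no single particle can lower the energy by more than $K$ by moving.

**Lemma 3.** *For a suitable $C_Q$ and for $n,\beta,K$ as in Theorem 1, the Coulomb gas is $K$-stable for $n\sigma$ with probability at least $1-C_Q\,n^2e^{-\beta(K-1)}$.*

*Proof.* By (1) there is $\varepsilon>0$ with $q(z)\ge\varepsilon\log|z|$ for large $|z|$. Hence $I:=\int e^{-tq}\,dA$ is finite for some $t>0$. Assume that $\beta n\ge t$. Assume also that $n$ is so large that $Q$ is $C^2$, with $\Delta Q\le B$, within distance $2r$ of $S$.

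Fix $j$ and condition on the $\zeta_k$ with $k\ne j$. This determines the function $u_j$. It is subharmonic off $S$ and equals $-\log|z|^2+o(1)$ at infinity. By (F1) it attains its maximum $m$ at some $p\in S$. Put
$$v=u_j-m-nq=\sum_{k\ne j}\log|\cdot-\zeta_k|^2-nQ+\text{const}.$$
The conditional density of $\zeta_j$ is $e^{\beta v}/Z$, where $Z=\int e^{\beta v}\,dA$.

We have $v(p)=0$ by (2), and $\Delta v\ge-Bn=-r^{-2}$ on $D(p,2r)$. By (F2), the average of $v$ over $D(p,r)$ is at least $-1$. Jensen's inequality then gives $Z\ge r^2e^{-\beta}$.

On the set $\{u_j<m-K\}$ we have, almost everywhere,
$$e^{\beta v}\le e^{-\beta K}e^{-\beta nq}\le e^{-\beta K}e^{-tq}.$$
So the conditional probability that $u_j(\zeta_j)<m-K$ is at most
$$Ie^{-\beta K}/Z\le BI\,n\,e^{-\beta(K-1)}.$$
Take expectations and sum over $j$. ∎

## 4. Stable configurations

This section is deterministic. We assume that $\mu\le dA$ and that $z_1,\dots,z_n$ is $K$-stable for $\mu$, with $K\ge1$. Write $\nu=\sum_j\delta_{z_j}$.

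**Lemma 4 (separation).** *For $j\ne k$ we have $|z_j-z_k|\ge e^{-(K+1)/2}$. Every closed unit disc contains at most $18K$ of the points.*

*Proof.* Average over the circle $|z-z_j|=R$. The average of $\log|z-z_k|^2$ exceeds its value at the centre by $\log^+(R^2/|z_j-z_k|^2)$. By (F2), the average of $-U^\mu$ is at least $-U^\mu(z_j)-R^2$. So (3) gives
$$\sum_{k\ne j}\log^+\frac{R^2}{|z_j-z_k|^2}\le K+R^2 .$$
Taking $R=1$ gives the first claim. For $R=4$, each $z_k$ within distance $2$ of $z_j$ contributes at least $\log4>1$. So a closed unit disc containing $z_j$ contains at most $K+17\le18K$ points. ∎

We now smear the charges. Fix a smooth radial function $\phi\ge0$, supported in the unit disc, with $\int\phi\,dA=1$. Convolutions of functions are taken with respect to $dA$. Put
$$g=\phi*\log|\cdot|^2,\qquad w=g*(\nu-\mu).$$
The function $g$ is smooth and radial, so $\nabla g(0)=0$. Also $\Delta g=\phi$, and $g(z)=\log|z|^2$ for $|z|\ge1$. Hence $w$ is smooth and $\Delta w=\phi*(\nu-\mu)$. Since $\nu$ and $\mu$ have the same mass, $w\to0$ at infinity.

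**Lemma 5 (the field is bounded).** *We have $|\nabla w(a)|\le CK$ for every $a\in\mathbb C$.*

*Proof.* Add a smeared test charge at $z_0:=a$, and consider the total potential
$$h(z)=w(z)+g(z-a).$$
We first show that
$$h(a)\le h(z_j)+K+1\qquad(0\le j\le n). \tag{4}$$
This is trivial for $j=0$. For $j\ge1$ we have $\phi*u_j=w-g(\cdot-z_j)$. Since $g$ is even,
$$h(a)-h(z_j)=w(a)-w(z_j)+g(0)-g(a-z_j)=(\phi*u_j)(a)-(\phi*u_j)(z_j).$$
By (3), $(\phi*u_j)(a)\le u_j(z_j)+K$. By (F2) and $\Delta u_j\ge-1$, we have $(\phi*u_j)(z_j)\ge u_j(z_j)-1$. This proves (4).

Next,
$$\Delta h=\sum_{j=0}^n\phi(\cdot-z_j)-\phi*\mu,\qquad 0\le\phi*\mu\le1 .$$
So $|\Delta h|\le CK$ by Lemma 4, and $h$ is superharmonic outside the closed unit discs centred at $z_0,\dots,z_n$. Because of the test charge, $h\to+\infty$ at infinity. By (F1) applied to $-h$, the global minimum of $h$ is attained at a point $b$ with $|b-z_j|\le1$ for some $0\le j\le n$.

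Put $f=h-h(b)\ge0$. Since $f(b)=0$, (F3) gives $f(z_j)\le CK$. Then (4) gives $f(a)\le CK$. Applying (F3) at $a$ gives $|\nabla f(a)|\le CK$. Finally, $\nabla f(a)=\nabla w(a)$ because $\nabla g(0)=0$. ∎

**Lemma 6 (Gauss's law).** *For every bounded Borel set $\Omega$, we have $|\nu(\Omega)-\mu(\Omega)|\le CK\,N_1(\partial\Omega)$.*

*Proof.* Let $N=N_1(\partial\Omega)$ and $T=\{z:\operatorname{dist}(z,\partial\Omega)\le2\}$. The set $T$ is covered by $CN$ unit discs. Hence $\mu(T)\le A(T)\le CN$, and $\nu(T)\le CKN$ by Lemma 4.

Put $\chi=\phi*\mathbf 1_\Omega$, a smooth function with compact support. Both $\nabla\chi$ and $\phi*\chi-\mathbf 1_\Omega$ vanish outside $T$ and are bounded by absolute constants. Integration by parts gives
$$\int\phi*\chi\;d(\nu-\mu)=\int\chi\,\Delta w\,dA=-\frac14\int_T\nabla\chi\cdot\nabla w\,dA .$$
Therefore, by Lemma 5,
$$|\nu(\Omega)-\mu(\Omega)|\le(\nu+\mu)(T)+C\,A(T)\sup|\nabla w|\le CKN .\qquad∎$$

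## 5. Proofs of the theorems

**Proof of Theorem 1.** Put $z_j=\zeta_j/r$, and let $\mu$ be the image of $n\sigma$ under $\zeta\mapsto\zeta/r$. Its density is at most $nBr^2=1$. A dilation changes each $u_j$ only by an additive constant, so it preserves $K$-stability. On the event of Lemma 3, apply Lemmas 4 and 6 and scale back. ∎

**Proof of Theorem 2.** Take $K=2+3/c$. The failure probability in Theorem 1 is then at most $C_Qn^{-1-c}$. By the Borel–Cantelli lemma, almost surely the conclusions of Theorem 1 hold for all large $n$. The first conclusion is (i). The second gives (ii), since a circle of radius $L/\sqrt n$ is covered by at most $1+\pi\sqrt B\,L$ closed discs of radius $r$.

For (iii) it remains to evaluate $n\sigma(D_n)$, where $D_n=D(p_n,L/\sqrt n)$. In the exterior regime it is $0$ for large $n$. In the other two regimes $p_*\in S$, and continuity of $\Delta Q$ gives
$$n\sigma(D_n)=\Delta Q(p_*)\,nA(D_n\cap S)+o(1).$$
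In the bulk regime $D_n\subset S$ for large $n$, so $nA(D_n\cap S)=L^2$.

In the boundary regime, $\partial S$ is a $C^1$ graph near $p_*$, and locally $S$ fills exactly one side of it. Indeed, it cannot fill both sides, since $p_*\in\partial S$. It fills at least one, since it is the support of an absolutely continuous measure. Let $p_n'$ be a point of $\partial S$ nearest to $p_n$. Then $p_n'\to p_*$, and because the graph is $C^1$,
$$nA\big(D(p_n',L/\sqrt n)\cap S\big)\to\tfrac12L^2 .$$
Translating a disc of radius $R$ by a distance $d$ changes the $A$-measure of its intersection with $S$ by at most $Rd$. Hence
$$\limsup_{n\to\infty}\big|n\sigma(D_n)-\tfrac12\Delta Q(p_*)L^2\big|\le BML .$$
Together with (ii), and after enlarging $C_*$ so that $C_*\ge B$, this proves (iii). ∎

## 6. Remarks

**1. The dependence on $M$ is necessary.** Let $p_*$ be a smooth boundary point with $\Delta Q(p_*)>0$, and let $p_n\to p_*$ lie at distance $2L/\sqrt n$ from $S$. This sequence is in the boundary regime. But $\sigma(D_n)=0$, so $\#D_n\le C_*L$ by (ii). For large $L$ this is far from $\frac12\Delta Q(p_*)L^2$.

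**2. General windows.** A compact connected set $\Gamma$ satisfies $N_r(\Gamma)\le1+2\mathcal H^1(\Gamma)/r$, where $\mathcal H^1$ denotes length. To see this, take a maximal $r$-separated subset of $\Gamma$. If it has at least two points, the open discs of radius $r/2$ about them are disjoint, and each contains a part of $\Gamma$ of length at least $r/2$.

So if $\beta_n\ge c\log n$, then almost surely, for all large $n$,
$$\big|\#(p+\Omega/\sqrt n)-n\sigma(p+\Omega/\sqrt n)\big|\le C(c,B)\big(1+\mathcal H^1(\partial\Omega)\big)$$
for all $p\in\mathbb C$ and all compact $\Omega$ with connected boundary. This removes the logarithmic factors from [MR, Theorem 1.1].
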